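\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathscr{G}}

\begin{document}

\title[Shrinking targets by counting frequencies]{On shrinking targets
for toral endomorphisms: a short proof by counting frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be the endomorphism of $\T^d$ induced by a non-singular integer
matrix, and let $W_\tau$ consist of the points whose orbit comes within
$e^{-\tau n}$ of a prescribed point $z_n$ at infinitely many times $n$.
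Hu, Persson, Wu and Zhang found the Hausdorff dimension of $W_\tau$, with
a large intersection property, for hyperbolic $2\times2$ matrices, and
stated a formula for expanding matrices. We give a short proof in which
both the upper and the lower bound come from one count of Fourier
frequencies. For expanding matrices, we prove that their expression is a
lower bound, show by an example that it need not be the dimension, and
find the correct value.
\end{abstract}

\maketitle

\section{Introduction}

Consider a dynamical system and a sequence of balls with radii tending to
zero. The \emph{shrinking target problem} of Hill and Velani
\cite{HV1995} asks for the size of the set of points that lie in the
$n$-th ball at time $n$ for infinitely many $n$. It is a dynamical
counterpart of the Jarn\'{\i}k--Besicovitch theorem. A recent account of
the subject is the survey by Hu, Huang and Li \cite{survey}.

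Our system is $T(x)=Ax \bmod 1$ on $\T^d=\R^d/\Z^d$, where $A$ is a
$d\times d$ integer matrix with $\det A\neq0$. Fix $\tau>0$ and arbitrary
points $z_n\in\T^d$. With open balls as targets, put
\[
  E_n=T^{-n}B(z_n,e^{-\tau n}),\qquad W_\tau=\limsup_{n\to\infty}E_n .
\]

The study of $\dimh W_\tau$ goes back to Hill and Velani \cite{HV1999}.
Li, Liao, Velani and Zorin \cite{LLVZ} treated expanding matrices that are
diagonalisable over $\Z$, using the mass transference principle of Wang
and Wu \cite{WW}. The work closest to ours is that of Hu, Persson, Wu and
Zhang \cite{HPWZ} on hyperbolic $2\times2$ matrices and on expanding
matrices. Later, Hu, Huang, Li and Wu \cite{HHLW} gave dimension bounds
for sequences of matrices in terms of singular values and successive
minima, with exact values for certain classes. They use a mass
transference principle for rotated rectangles.

These arguments analyse the shape and the relative position of the
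ellipsoids that make up $E_n$. Our purpose is to prove the theorems of
\cite{HPWZ} without this analysis. One of their assertions has to be
amended: the equality for expanding matrices in
\cite[Theorem~2.4]{HPWZ} is false in general, see
Example~\ref{ex:counter}. (We refer throughout to the version of May
2024. The result is quoted only as a lower bound in \cite{Ji}, and we
claim no priority for noticing the problem.) We prove the rest of that
theorem and replace the equality by a correct one.

\section{Results}

List the eigenvalues $\lambda_1,\dots,\lambda_d$ of $A$ with multiplicity,
so that the numbers $l_j=\log|\lambda_j|$ satisfy $l_1\le\dots\le l_d$.
We write $(x)_+=\max\{x,0\}$. Falconer's large intersection classes
$\G^s$ are defined in Section~\ref{sec:dim}.

The first result is \cite[Theorem~2.1]{HPWZ}.

\begin{theorem}\label{thm:hyp}
Suppose that $d=2$ and $l_1<0<l_2$. For $\tau\neq-l_1$ we have
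$\dimh W_\tau=s_\tau$ and $W_\tau\in\G^{s_\tau}$, where
\[
  s_\tau=
  \begin{cases}
    \dfrac{2l_2}{\tau+l_2} & \text{if } \tau<-l_1,\\[2ex]
    \min\Bigl\{\dfrac{l_1+l_2}{\tau+l_1},\dfrac{2l_2}{\tau+l_2}\Bigr\}
      & \text{if } \tau>-l_1 .
  \end{cases}
\]
\end{theorem}

\begin{remark}\label{rem:crit}
If $|\det A|>1$, our proof includes the critical value $\tau=-l_1$, with
$s_\tau=2l_2/(\tau+l_2)$. This is the value given in
\cite[Remark~2.2]{HPWZ}.
\end{remark}

Now let $d$ be arbitrary. Factor the characteristic polynomial of $A$
over $\Q$, and split $\{1,\dots,d\}$ accordingly into \emph{blocks} $I$,
so that each $\prod_{j\in I}(x-\lambda_j)$ is an irreducible polynomial in
$\Z[x]$. Its constant term is a non-zero integer, so
$\sum_{j\in I}l_j\ge0$. In particular $l_d\geq 0$. Define
\begin{equation}\label{eq:s}
  s_\tau=\min_{k\,:\,\tau+l_k>0}\ \sum_I
  \min\biggl\{\#I,\ \sum_{j\in I}\frac{\max\{l_j,l_k\}}{\tau+l_k}\biggr\}
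  \in[0,d].
\end{equation}
In the setting of Theorem~\ref{thm:hyp} this is the same number as before.

\begin{theorem}\label{thm:general}
We always have $\dimh W_\tau\le s_\tau$. If
\begin{equation}\label{eq:cond}
  \sum_{j\in I}\max\{l_j,-\tau\}>0\quad\text{for every block } I,
\end{equation}
then $\dimh W_\tau=s_\tau$ and $W_\tau\in\G^{s_\tau}$.
\end{theorem}

Taking the second entry of each inner minimum in \eqref{eq:s} gives
\begin{equation}\label{eq:HV}
  s_\tau\le\min_{k\,:\,\tau+l_k>0}\frac{kl_k+\sum_{j>k}l_j}{\tau+l_k},
\end{equation}
so the upper bound of \cite[Theorem~2.3]{HPWZ} follows. We have not found
formula \eqref{eq:s} for general $A$ in the literature.

For expanding matrices, the value proposed in \cite[Theorem~2.4]{HPWZ} is
\[
  \tilde s_\tau=\min_{1\le k\le d}
  \frac{kl_k+\sum_{j>k}l_j-\sum_{j=1}^d(l_j-l_k-\tau)_+}{\tau+l_k}.
\]

\begin{theorem}\label{thm:exp}
Suppose that $l_1>0$. Then
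\[
  \dimh W_\tau=s_\tau\ge\tilde s_\tau
  \qquad\text{and}\qquad
  W_\tau\in\G^{s_\tau}\subset\G^{\tilde s_\tau}.
\]
We have $s_\tau=\tilde s_\tau$ if $\tau\ge l_d-l_1$, and also if $l_j$ is
constant on each block, as happens when all eigenvalues are integers.
\end{theorem}

Section~\ref{sec:dim} contains a criterion for membership of $\G^s$. The
two halves of Theorem~\ref{thm:general} are proved in
Sections~\ref{sec:upper} and~\ref{sec:lower}. In
Section~\ref{sec:special} we read off Theorems~\ref{thm:hyp}
and~\ref{thm:exp}, and Section~\ref{sec:ex} gives two examples.

The method is as follows. Put $M=A^{\mathsf T}$. A smooth bump on the
$n$-th target, composed with $T^n$, has its Fourier coefficients
essentially at the points $M^nq$ with $q\in\Z^d$ and $|q|\le e^{\tau n}$.
We count how many of these points have length at most $e^{tn}$. If there
are many, then $E_n$ has a small cover by balls of radius $e^{-tn}$. If
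there are few for every $t$, then $W_\tau$ carries a measure of finite
energy. The count rests on the fact that a non-zero algebraic integer has
norm at least $1$ in modulus.

This single count replaces the equidistribution lemma, the three distance
theorem, the separation of strips, and the case distinctions in $\tau$ and
in the radius that are used in \cite{HPWZ}. We use no mass transference
principle and quote no criterion for large intersections.

\section{Hausdorff dimension and large intersections}\label{sec:dim}

Following Falconer \cite{F}, we let $\G^s$ be the class of $G_\delta$ sets
$W\subset\R^d$ such that $\dimh\bigcap_j f_j(W)\ge s$ for every sequence
of similarities $f_j$ of $\R^d$. Sets and functions on $\T^d$ are
identified with their periodic lifts. By the definition,
$\G^s=\bigcap_{0<t<s}\G^t$ for $s>0$. Since we put $\dimh\emptyset=0$, the
class $\G^0$ contains every $G_\delta$ set.

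We need the usual energy criterion \cite[Theorems~2.8 and~3.10]{M}: if
$0<s<d$, and $\nu$ is a non-zero finite measure on $\R^d$ with compact
support such that
\begin{equation}\label{eq:energy}
  \int|\hat\nu(\xi)|^2|\xi|^{s-d}\,\mathrm{d}\xi<\infty,
\end{equation}
then $\dimh\supp\nu\ge s$.

The next lemma is a Fourier variant of the criteria of Persson and Reeve
\cite{PR} and Persson \cite{P}. Its proof follows Kaufman's idea \cite{K}
of multiplying together smooth periodic densities.

\begin{lemma}\label{lem:lip}
Let $0<s<d$. Let $U_n\subset\T^d$ be open, and let $g_n\ge0$ be smooth
functions with $\supp g_n\subset U_n$ and $\hat g_n(0)=1$. If
\[
  S_n:=\sum_{q\in\Z^d\setminus\{0\}}|\hat g_n(q)|^2|q|^{s-d}\to0,
\]
then $\limsup U_n\in\G^s$.
\end{lemma}

\begin{proof}
We work in the Sobolev space $H^{(s-d)/2}(\R^d)$, with norm
\[
  \|u\|^2=\int|\hat u(\xi)|^2(1+|\xi|)^{s-d}\,\mathrm{d}\xi .
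\]
Let $\psi\in C_c^\infty(\R^d)$. The Fourier transform of $\psi g_n-\psi$
is $\sum_{q\ne0}\hat g_n(q)\hat\psi(\xi-q)$. The sum
$\sum_q|\hat\psi(\xi-q)|$ is bounded in $\xi$, and
$(1+|\xi|)^{s-d}\le|q|^{s-d}(1+|\xi-q|)^d$. Hence the Cauchy--Schwarz
inequality gives
\begin{align*}
  \|\psi g_n-\psi\|^2
  &\le C_\psi\sum_{q\ne0}|\hat g_n(q)|^2
     \int|\hat\psi(\xi-q)|(1+|\xi|)^{s-d}\,\mathrm{d}\xi\\
  &\le C_\psi S_n\int|\hat\psi(\eta)|(1+|\eta|)^d\,\mathrm{d}\eta\to0 .
\end{align*}
If $f$ is a similarity, then $u\mapsto u\circ f^{-1}$ is a bounded
operator. Applying the above to $\psi\circ f$, we get
$\|\psi\cdot(g_n\circ f^{-1})-\psi\|\to0$.

Let similarities $f_1,f_2,\dots$ be given. We may assume that each of them
occurs infinitely often in the sequence. Start from a non-negative
$\psi_0\in C_c^\infty(\R^d)$ with $\|\psi_0\|=2$, and choose $n_j\ge j$
successively so that
\[
  \psi_j=\psi_{j-1}\cdot(g_{n_j}\circ f_j^{-1})
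  \quad\text{satisfies}\quad\|\psi_j-\psi_{j-1}\|\le2^{-j}.
\]
Then $\psi_j$ converges in norm, and hence in the sense of distributions,
to some $\nu$ with $1\le\|\nu\|\le3$. Being a positive distribution, $\nu$
is a measure. The compact sets $\supp\psi_j$ decrease, so
\[
  \supp\nu\subset\bigcap_j\supp\psi_j\subset\bigcap_{j\geq1} f_j(U_{n_j})
  \subset\bigcap_{j\geq1} f_j(\limsup U_n).
\]
Finally, \eqref{eq:energy} holds because $\hat\nu$ is bounded and
$\|\nu\|<\infty$. So the last set has dimension at least $s$.
\end{proof}

\section{The upper bound}\label{sec:upper}

We begin with the count that is used for both bounds. For real $\tau$ and
$t$, put
\begin{gather*}
  K_n(\tau,t)=\{\,q\in\Z^d:|q|\le e^{\tau n},\ |M^nq|\le e^{tn}\,\},\\
  G_I(\tau,t)=\sum_{j\in I}\min\{\tau,t-l_j\},\qquad
  F(\tau,t)=\sum_I\bigl(G_I(\tau,t)\bigr)_+ .
\end{gather*}
Since $t-\min\{\tau,t-l_j\}=\max\{l_j,t-\tau\}$, the definition
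\eqref{eq:s} can be written as
\begin{equation}\label{eq:sF}
  s_\tau=\min_{k\,:\,\tau+l_k>0}
  \Bigl\{d-\frac{F(\tau,\tau+l_k)}{\tau+l_k}\Bigr\}.
\end{equation}

The first lemma is classical, compare \cite[Chapter~V]{L}. We include the
proof.

\begin{lemma}\label{lem:box}
Let $\theta$ be an algebraic integer of degree $m$. For each embedding
$\sigma\colon\Q(\theta)\to\C$, let $X_\sigma=X_{\bar\sigma}>0$, and put
$V=\prod_\sigma X_\sigma$. Let $N$ be the number of $\alpha\in\Z[\theta]$
with $|\sigma(\alpha)|\le X_\sigma$ for all $\sigma$. Then $N=1$ if $V<1$,
and $cV\le N\le3^mV$ if $V\ge1$, where $c>0$ depends only on $\theta$.
\end{lemma}

\begin{proof}
Identify $\Z[\theta]$ with $\Z^m$ and extend each $\sigma$ linearly to
$\R^m$. Then $|\alpha|_X=\max_\sigma|\sigma(\alpha)|/X_\sigma$ is a norm
on $\R^m$. Up to a fixed linear change of variables, its unit ball is a
product of intervals and discs, so it has volume $c_0V$ with
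$c_0=c_0(\theta)>0$. By averaging over centres, some ball of radius
$\frac12$ contains at least $2^{-m}c_0V$ integer points. Subtracting one
of them from all of them gives $N\ge2^{-m}c_0V$.

Every non-zero $\alpha\in\Z[\theta]$ satisfies
$1\le\prod_\sigma|\sigma(\alpha)|\le V|\alpha|_X^m$. Thus distinct integer
points are at least $V^{-1/m}$ apart. This gives $N=1$ if $V<1$, and a
comparison of volumes gives $N\le(1+2V^{1/m})^m\le 3^mV$ if $V\geq1$.
\end{proof}

\begin{lemma}\label{lem:count}
We have $\frac1n\log\#K_n(\tau,t)\to F(\tau,t)$. If $G_I(\tau,t)<0$ for
every block $I$, then $K_n(\tau,t)=\{0\}$ for all large $n$.
\end{lemma}

\begin{proof}
Choose one eigenvalue $\theta$ from each class of Galois conjugates. The
space $\ker(A-\theta)^d$ is defined over $\Q(\theta)$, so it has a basis
of vectors in $\Z[\theta]^d$. Any embedding $\sigma$ maps this basis to a
basis of $\ker(A-\sigma\theta)^d$. The number of basis vectors equals the
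number of blocks that belong to the minimal polynomial of $\theta$. Assign
one vector $w_I$ to each such block $I$, and put $\theta_I=\theta$. For
$j\in I$, let $\sigma_j$ be the embedding with
$\sigma_j(\theta_I)=\lambda_j$, and put $v_j=\sigma_j(w_I)$. Then
$v_1,\dots,v_d$ is a basis of $\C^d$ with $v_j\in\ker(A-\lambda_j)^d$.

On $\ker(A-\lambda)^d$ the map $A/\lambda$ is unipotent, so its $n$-th and
$(-n)$-th powers have norm $O(n^d)$. Since
$M^nq\cdot v_j=q\cdot A^nv_j$ (the product is bilinear), we have
\begin{equation}\label{eq:norms}
  |q|\approx\max_j|q\cdot v_j|,\qquad
  |M^nq|\approx\max_je^{l_jn}|q\cdot v_j|,
\end{equation}
where $\approx$ means equality up to a factor $Cn^d$, uniformly in $q$.

The map $\Phi(q)=(q\cdot w_I)_I$ from $\Z^d$ to
$\Lambda=\prod_I\Z[\theta_I]$ is injective, because
$\sigma_j(q\cdot w_I)=q\cdot v_j$. Both groups are free of rank $d$, so
the image contains $a\Lambda$ for some integer $a\ge1$. Let
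$\Omega_n(\delta)$ be the set of $(\alpha_I)_I\in\Lambda$ such that
\[
  |\sigma_j(\alpha_I)|\le e^{(\min\{\tau,\,t-l_j\}+\delta)n}
  \quad\text{for all } I \text{ and all } j\in I .
\]
By \eqref{eq:norms}, for any $\varepsilon>0$ and all large $n$,
\[
  a\,\Omega_n(-\varepsilon)\subset\Phi(K_n(\tau,t))\subset
  \Omega_n(\varepsilon).
\]
Apply Lemma~\ref{lem:box} to each block. It shows that
$\#\Omega_n(\delta)$ is within a constant factor of
$\exp\bigl(n\sum_I(G_I(\tau,t)+\delta\,\#I)_+\bigr)$, and that it equals
$1$ if all the numbers $G_I(\tau,t)+\delta\,\#I$ are negative. Both claims
follow on letting $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:general}]
We use a standard mean square argument. Fix $t,\varepsilon>0$. Write
$r=e^{-tn}$ and $K=K_n(\tau-\varepsilon,t-\varepsilon)$, and consider
\[
  P(x)=\sum_{q\in K}e^{2\pi i\,q\cdot(A^nx-z_n)}.
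\]
The frequencies $M^nq$ are distinct, so $\int_{\T^d}|P|^2=\#K$.

Let $x=y+h$ with $y\in E_n$ and $|h|<r$. Then $A^ny-z_n\equiv w$ modulo
$\Z^d$ for some $w$ with $|w|<e^{-\tau n}$. For $q\in K$, the number
$q\cdot(A^nx-z_n)$ is congruent modulo $1$ to $q\cdot w+M^nq\cdot h$,
whose modulus is at most $2e^{-\varepsilon n}$. For large $n$ this is less
than $\frac16$, and so $\operatorname{Re}P(x)\ge\frac12\#K$.

By Chebyshev's inequality, the $r$-neighbourhood of $E_n$ has Lebesgue
measure at most $4/\#K$. Taking a maximal $r$-separated subset of $E_n$,
we can therefore cover $E_n$ by at most $Cr^{-d}/\#K$ balls of radius $r$.
By Lemma~\ref{lem:count}, the series $\sum_n r^{s-d}/\#K$ converges if
$(d-s)t<F(\tau-\varepsilon,t-\varepsilon)$, and in that case
$\dimh W_\tau\le s$. Letting $\varepsilon\to0$, we obtain
$\dimh W_\tau\le d-F(\tau,t)/t$ for every $t>0$. Now use \eqref{eq:sF}.
\end{proof}

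\section{The lower bound}\label{sec:lower}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:general}]
Condition \eqref{eq:cond} says that $G_I(\tau,0)<0$ for every $I$. In
particular $F(\tau,0)=0$. Between consecutive non-negative points of the
set $\{0,\tau+l_1,\dots,\tau+l_d\}$, each $G_I(\tau,\cdot)$ is affine, so
$F(\tau,\cdot)$ is convex. Beyond $\tau+l_d$ it is constant. Hence
\eqref{eq:sF} implies
\begin{equation}\label{eq:Fbound}
  F(\tau,t)\le(d-s_\tau)t\quad\text{for all } t\ge0 .
\end{equation}

It suffices to prove that $W_\tau\in\G^s$ whenever $0<s<s_\tau$. Let
$\phi\ge0$ be a smooth function with integral $1$, supported in the open
unit ball of $\R^d$, and put
\[
  g_n(x)=e^{d\tau n}\sum_{p\in\Z^d}\phi\bigl(e^{\tau n}(A^nx-z_n-p)\bigr)
  =\sum_{q\in\Z^d}\hat\phi(e^{-\tau n}q)\,e^{2\pi i\,q\cdot(A^nx-z_n)} .
\]
Then $\supp g_n\subset E_n$ and $\hat g_n(0)=1$. By Lemma~\ref{lem:lip},
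we only have to show that
\[
  S_n=\sum_{q\ne0}|\hat\phi(e^{-\tau n}q)|^2\,|M^nq|^{s-d}\to0 .
\]
By continuity, there is a $t_0>0$ with $G_I(\tau+t_0,t_0)<0$ for every
$I$. Fix $0<\varepsilon\le t_0$ with $d\varepsilon<(s_\tau-s)t_0$.

Consider first the terms with $|q|>e^{(\tau+\varepsilon)n}$. We have
$|M^nq|\ge1$, and $|\hat\phi(\xi)|^2\le C_N|\xi|^{-N}$ for every $N>d$.
So these terms add up to $O(e^{(d(\tau+\varepsilon)-N\varepsilon)n})$,
which tends to zero if $N$ is chosen large.

Now let $0<|q|\le e^{(\tau+\varepsilon)n}$, with $n$ large. By
Lemma~\ref{lem:count} we have $K_n(\tau+t_0,t_0)=\{0\}$, so
$e^{t_0n}<|M^nq|\le\|M\|^ne^{(\tau+\varepsilon)n}$. Hence
\[
  e^{tn}<|M^nq|\le e^{(t+\varepsilon)n}
\]
for some $t$ in a finite subset of $\{t_0,t_0+\varepsilon,\dots\}$ that
does not depend on $n$. Since $|\hat\phi|\le1$, the terms belonging to a
given $t$ add up to at most
$\#K_n(\tau+\varepsilon,t+\varepsilon)\,e^{-(d-s)tn}$. This tends to zero
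by Lemma~\ref{lem:count}, because \eqref{eq:Fbound} gives
\[
  F(\tau+\varepsilon,t+\varepsilon)\le F(\tau,t)+d\varepsilon<(d-s)t .
  \qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:hyp} and~\ref{thm:exp}}
\label{sec:special}

If there is only one block, then equality holds in \eqref{eq:HV}. Indeed,
the term with $k=d$ is $dl_d/(\tau+l_d)<d$, so the entry $\#I=d$ in
\eqref{eq:s} plays no role.

\begin{proof}[Proof of Theorem~\ref{thm:hyp} and Remark~\ref{rem:crit}]
An algebraic integer with $0<|\lambda_1|<1$ is not rational. So there is
one block, and $s_\tau$ is the right side of \eqref{eq:HV}, which is the
stated value. Condition \eqref{eq:cond} reads $l_2+\max\{l_1,-\tau\}>0$.
Since $l_1+l_2=\log|\det A|\ge0$, it holds unless $|\det A|=1$ and
$\tau\ge-l_1$. If $|\det A|=1$ and $\tau>-l_1$, then $s_\tau=0$, and the
upper bound is all that is needed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
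Condition \eqref{eq:cond} holds since all $l_j$ are positive, so
Theorem~\ref{thm:general} applies. Put
$a_{jk}=\max\{l_j,l_k\}/(\tau+l_k)$. As
$l_j-(l_j-l_k-\tau)_+=\min\{l_j,\tau+l_k\}$, we have
\[
  \tilde s_\tau=\min_k\sum_I\sum_{j\in I}\min\{1,a_{jk}\}
  \le\min_k\sum_I\min\Bigl\{\#I,\sum_{j\in I}a_{jk}\Bigr\}=s_\tau .
\]
Equality holds if all $a_{jk}\le1$, which is the case for
$\tau\ge l_d-l_1$. It also holds if $j\mapsto a_{jk}$ is constant on each
block.
\end{proof}

\section{Examples}\label{sec:ex}

The first example shows that the inequality in Theorem~\ref{thm:exp} can
be strict, so that the equality in \cite[Theorem~2.4]{HPWZ} cannot be
proved.

\begin{example}\label{ex:counter}
Let
\[
  A=\begin{pmatrix}3&1\\1&2\end{pmatrix},\qquad
  \lambda_1=\frac{5-\sqrt5}{2},\quad\lambda_2=\frac{5+\sqrt5}{2}.
\]
Since $1<\lambda_1<1.4$ and $\lambda_2>3$, the matrix is expanding and
$l_2>3l_1$. Take $\tau=l_1$. The term $k=1$ in the definition of
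$\tilde s_\tau$ gives
\[
  \tilde s_\tau\le\frac{l_1+l_2-(l_2-2l_1)}{2l_1}=\frac32 .
\]
On the other hand there is only one block, so for every choice of $z_n$,
\[
  \dimh W_\tau=\min\Bigl\{\frac{l_1+l_2}{2l_1},\frac{2l_2}{l_1+l_2}\Bigr\}
  =\frac{2l_2}{l_1+l_2}>\frac32 .
\]
The dimension is approximately $1.598$. The covering in
\cite[Section~4]{HPWZ} assumes that the components of $E_n$ line up along
each eigendirection at spacing about $e^{-l_jn}$. This is true for
diagonal matrices, but it fails here, where the eigendirections are
irrational.
\end{example}

The second example is a special case of \cite[Example~2.5]{HPWZ}. It
shows that condition \eqref{eq:cond} cannot be omitted.

\begin{example}
Let $A=\bigl(\begin{smallmatrix}1&0\\0&2\end{smallmatrix}\bigr)$ and
$z_n=(1/n,0)$. Then $s_\tau>0$, and \eqref{eq:cond} fails for the block of
the eigenvalue $1$. The first coordinate of a point of $W_\tau$ would be
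within $e^{-\tau n}$ of $1/n$ for infinitely many $n$. It would then equal
$0$, which is impossible since $e^{-\tau n}<1/n$ for large $n$. Thus
$W_\tau$ is empty.
\end{example}

\end{document}
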